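\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Persistence and reversal of rotation in a weakly-interacting Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ weakly-interacting bosons with $2\le L\le N$ units of angular momentum in a two-dimensional harmonic trap that has a static deformation $\varepsilon$. We work to first order in $\varepsilon$ and in the interaction strength $v_0$, with no truncation of the single-particle basis and no mean-field approximation. We prove that an energy barrier of at least $v_0L^2/64$ separates the two senses of rotation, and that the fate of the lowest state is decided by $\eta=\varepsilon\hbar\omega_\perp/(v_0\sqrt{NL})$. For $\eta<1/16$ and large $N$ at fixed $L/N$, the gas loses at most a fraction $(16\eta)^2$ of its angular momentum during a time that is exponentially long in $N$. For large $\eta$ and $L$ the rotation reverses coherently, following a two-frequency law that we derive with error bounds. The ``fast'' relaxation predicted earlier does not occur.
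\end{abstract}

\maketitle

\section{Introduction}

One of the standard tests of superfluidity is whether a fluid keeps rotating inside a container at rest. Trapped atoms are well suited to this test. Vortices have been produced in two-component \cite{JILA} and single-component \cite{Madison} condensates, and condensates have been prepared in the lowest Landau level \cite{Fletcher}.

For weak interactions much is known about the yrast states, i.e., the lowest states of $N$ atoms with $L$ units of angular momentum. They have been found exactly for $2\le L\le N$ \cite{BP,SW,PB,HV}, and for large $N$ mean-field theory gives their energy \cite{Rokhsar,KMP,LSY}. The way in which a small rotating deformation of the trap modifies them has been examined in Refs.~\cite{Kav,Parke,Dagnino}.

Less is known about what happens when the deformation stops rotating. Kavoulakis \cite{Kav} used the golden rule to estimate the rate at which the gas loses a finite fraction of its angular momentum. In terms of the trap frequency $\omega_\perp$, the deformation $\varepsilon$ and the interaction energy $v_0$ of a pair, he found
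\begin{equation}
\Gamma_{\rm fast}\sim\frac{\hbar\varepsilon^2\omega_\perp^2}{v_0},\qquad
\Gamma_{\rm slow}\sim\frac{\hbar\varepsilon^2\omega_\perp^2}{Nv_0}.
\label{golden}
\end{equation}
The slow rate was assigned to $L\approx N$ and to vortex arrays of threefold or higher symmetry, and the fast rate to all other states with $L/N\lesssim2.03$.

For the centered vortex, $L=N$, Garc\'{\i}a-Ripoll {\it et al.} \cite{GR} found in mean-field theory that the circulation oscillates unless the interaction is strong enough. Watanabe and Pethick \cite{WP} showed that beyond this point it reverses by tunneling, with a period exponential in $N$. Their two-orbital model remains the basis of current work \cite{Dengis}. This truncation is not controlled, however, since in a harmonic trap the states that are discarded are degenerate with those that are kept. Nor does it describe off-center vortices, $L<N$. General theorems derive long lifetimes from energy barriers \cite{YSL,Rakovszky}, but the barrier is their hypothesis, and to our knowledge none has been established for this system.

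Our goals are (i) to prove that such a barrier exists when all orbitals are included, and (ii) to determine, for every $2\le L\le N$, how large a deformation the rotation can withstand. The relevant parameter turns out to be
\begin{equation}
\eta=\frac{\varepsilon\hbar\omega_\perp}{v_0\sqrt{NL}}.
\label{eta}
\end{equation}
For small $\eta$ we replace both rates of Eq.~(\ref{golden}) by an upper bound that is exponentially small in $L$. For large $\eta$ we show that the rotation reverses, so that the scale in Eq.~(\ref{eta}) cannot be improved.

Section II introduces the model. In Sec.~III we prove the barrier inequality, Eq.~(\ref{barrier}). Section IV contains our results for the two regimes, Eqs.~(\ref{main}) and (\ref{beat}), and Sec.~V gives our conclusions.

\section{Model}

\subsection{Symmetric confining potential}

We consider $N\ge3$ bosons of mass $M$ whose motion along $z$ is frozen. Let $a_i$ and $b_i$ annihilate the circular oscillator quanta of atom $i$ that carry angular momentum $+\hbar$ and $-\hbar$, and define
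\begin{equation}
K_+=\sum_ia_i^\dagger a_i,\qquad K_-=\sum_ib_i^\dagger b_i .
\end{equation}
The oscillator energy is $(K+N)\hbar\omega_\perp$, with $K=K_++K_-$, and the angular momentum is $\hat L=K_+-K_-$. We call the states with a given $K$ a shell. Each shell has finite dimension. The lowest Landau level is the subspace $K_-=0$.

The center of mass has the operators $a_c=\sum_ia_i/\sqrt N$ and $b_c=\sum_ib_i/\sqrt N$, and it carries $K_c=a_c^\dagger a_c+b_c^\dagger b_c$ quanta. The numbers of intrinsic quanta are
\begin{equation}
A=K_+-a_c^\dagger a_c,\qquad B=K_--b_c^\dagger b_c .
\end{equation}
The relative motion of a pair is described by $\alpha_{ij}=(a_i-a_j)/\sqrt2$ and $\beta_{ij}=(b_i-b_j)/\sqrt2$. We denote the corresponding numbers of quanta by $p$ and $q$. For bosons $k=p+q$ is even. Expanding the product gives
\begin{equation}
\sum_{i<j}\alpha_{ij}^\dagger\alpha_{ij}=\frac N2\Big(\sum_ia_i^\dagger a_i-a_c^\dagger a_c\Big)=\frac N2A,
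\label{sumrule}
\end{equation}
and the same identity holds for any other product of two ladder operators.

\subsection{Deformation and interactions}

As in Ref.~\cite{Kav}, we add the potential $\varepsilon M\omega_\perp^2(x^2-y^2)/2$ and a repulsive contact interaction, and assume that $0<\varepsilon\ll1$ and $Nv_0\ll\hbar\omega_\perp$. To first order only the matrix elements within a shell matter. For the deformation they are those of
\begin{equation}
W=\delta\,X,\qquad X=\sum_i(a_i^\dagger b_i+b_i^\dagger a_i),
\end{equation}
with $\delta=\varepsilon\hbar\omega_\perp/2$. This operator changes $K_-$ by one unit, and $\|X\|\le K$ in a shell.

A contact force acts only on relative states with $p=q$. In two dimensions all of these have the same probability density at the origin. The interaction is therefore $v_0V$, where
\begin{equation}
V=\sum_{i<j}P_{ij}
\end{equation}
and $P_{ij}$ projects on $p=q$. This is the resonant Hamiltonian of Refs.~\cite{GHT,Craps}.

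All our results are exact statements about the Hamiltonian $v_0V+W$. From now on we set $\hbar=v_0=1$, so that $2\delta=\varepsilon\omega_\perp=\eta\sqrt{NL}$, and we write $l=L/N$.

\subsection{Yrast states}

We split off a nonnegative part of the interaction, as was done in the lowest Landau level in Ref.~\cite{HV}. For each pair let
\begin{equation}
d_{ij}=P_{ij}-1+k/2 .
\end{equation}
This operator vanishes for $(p,q)=(0,0)$, $(2,0)$ and $(0,2)$. It equals 1 for $(1,1)$, and it is at least $k/4$ for $k\ge4$. By Eq.~(\ref{sumrule}),
\begin{equation}
D_N\equiv\sum_{i<j}d_{ij}=V-\frac{N(N-1)}2+\frac N4(A+B).
\label{DN}
\end{equation}
It follows that
\begin{equation}
D\equiv V-\frac{N(2N-K-2)}4=D_N+\frac N4K_c\ge0 .
\label{D}
\end{equation}
Since $K$ is conserved, we may take the Hamiltonian to be
\begin{equation}
h=D+W .
\end{equation}

Let us represent $a_i^\dagger$ and $b_i^\dagger$ by variables $z_i$ and $\tilde z_i$, and put $Z=\sum_iz_i/N$. For $2\le L\le N$ the yrast state is \cite{BP,SW,PB,HV}
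\begin{equation}
\Psi_L\propto F_L=e_L(z_1-Z,\dots,z_N-Z),
\end{equation}
where $e_L$ is the elementary symmetric polynomial of degree $L$. This state has $K_c=0$ and is at most quadratic in each $z_i-z_j$. Hence $D\Psi_L=0$.

\section{Energy barrier}

In this section we show that in every shell with $K\le2N$,
\begin{equation}
D\ge\frac{K_+K_-}{16}=\frac{K^2-\hat L^2}{64}.
\label{barrier}
\end{equation}
For $2\le K\le N$ the left side vanishes on the yrast state and on its mirror image, which have $\hat L=\pm K$. Equation (\ref{barrier}) thus places a barrier between them.

We first prove the intrinsic version,
\begin{equation}
D_N\ge c_NAB,\qquad c_N=\frac N{16(N-2)},
\label{intr}
\end{equation}
for $A+B\le8(N-2)$. We solve the case $N=3$ and then use induction on $N$. The induction is modeled on the one that Carlen, Carvalho and Loss \cite{CCL} used for the gap of Kac's master equation.

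\subsection{Three atoms}

For $N=3$, Eq.~(\ref{intr}) reads
\begin{equation}
V\ge\tfrac3{16}(4-A)(4-B),\qquad A+B\le8 .
\label{three}
\end{equation}
If $A\ge4$ or $B\ge4$, the right side is not positive and there is nothing to prove. If $AB=0$, the claim is $D_3\ge0$. By mirror symmetry we are left with $1\le B\le A\le3$. In these sectors we obtain the eigenvalues of $V$ from dimensions and traces.

To count the intrinsic states, let $z_\pm=z_1+e^{\pm2\pi i/3}z_2+e^{\mp2\pi i/3}z_3$, and define $\tilde z_\pm$ in the same way. The monomial $z_+^nz_-^{A-n}\tilde z_+^m\tilde z_-^{B-m}$ is invariant under cyclic permutations exactly when $2(n+m)-A-B$ is a multiple of 3. The exchange of atoms 2 and 3 interchanges $+$ and $-$. Counting the symmetric combinations gives the dimensions in Table~\ref{tab}.

Let $C$ be a cyclic permutation. The range of $P_{12}$ is even under the exchange of atoms 1 and 2, so the trace of $V$ over symmetric states is ${\rm Tr}\,P_{12}(1+C+C^{-1})$, taken over all intrinsic states. In Jacobi coordinates $C$ is a rotation by $2\pi/3$. Its diagonal element in the state with $j$ out of $A$ quanta in the relative motion of atoms 1 and 2 is
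\begin{equation}
f_{A,j}=\Big(-\frac12\Big)^A\sum_n(-3)^n\binom jn\binom{A-j}n .
\end{equation}
Explicitly, $f_0=(1)$, $f_1=(-\frac12,-\frac12)$, $f_2=(\frac14,-\frac12,\frac14)$ and $f_3=(-\frac18,\frac58,\frac58,-\frac18)$. For $B\le A$ we thus have
\begin{equation}
{\rm Tr}\,V=\sum_{j=0}^B(1+2f_{A,j}f_{B,j}).
\end{equation}

Finally, the breathing operator $\sum_{i<j}\alpha_{ij}^\dagger\beta_{ij}^\dagger$ \cite{PR,Craps} conserves $p-q$ for every pair, and so it commutes with $V$. It is also injective. The sector $(A,B)$ therefore inherits all the eigenvalues of the sector $(A-1,B-1)$. In each case at most one eigenvalue is new, and the trace determines it. Table~\ref{tab} shows that Eq.~(\ref{three}) holds.

\begin{table}
\caption{Intrinsic states of three bosons. The last column is the right side of Eq.~(\ref{three}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(A,B)$ & dimension & ${\rm Tr}\,V$ & eigenvalues & bound\\ \hline
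$(0,0)$ & 1 & 3 & 3 & 3\\
$(1,0)$ & 0 & 0 & none & 9/4\\
$(2,0)$ & 1 & 3/2 & 3/2 & 3/2\\
$(1,1)$ & 1 & 3 & 3 & 27/16\\
$(2,1)$ & 1 & 9/4 & 9/4 & 9/8\\
$(3,1)$ & 1 & 3/2 & 3/2 & 9/16\\
$(2,2)$ & 2 & 15/4 & 3, 3/4 & 3/4\\
$(3,2)$ & 2 & 21/8 & 9/4, 3/8 & 3/8\\
$(3,3)$ & 3 & 45/8 & 3, 3/4, 15/8 & 3/16
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Arbitrary number of atoms}

Let $N\ge4$, and assume Eq.~(\ref{intr}) for $N-1$ atoms. We put $m=N-2$ and $n=A+B$, and distinguish two cases.

For $4m\le n\le8m$ we use only $V\ge0$ and $AB\le n^2/4$. By Eq.~(\ref{DN}) it is enough to have
\begin{equation}
n^2-16mn+32m(m+1)\le0 .
\end{equation}
The left side decreases on this interval. At $n=4m$ it equals $-16m(m-2)\le0$.

For $n<4m$ we have $n\le8(N-3)$, so the hypothesis applies to any $N-1$ of the atoms. Let $A_i$ and $B_i$ count the quanta in the motion of atom $i$ relative to the center of mass of the others. The remaining atoms then have $A-A_i$ and $B-B_i$ intrinsic quanta. For each $i$ these number operators all commute. The mode counted by $A_i$ is $\sqrt{N/(N-1)}\,(a_i-a_c/\sqrt N)$, which gives $\sum_iA_i=NA/(N-1)$, and likewise for $B$.

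We now remove each atom in turn. Every pair survives $N-2$ times, and therefore
\begin{align}
D_N&\ge\frac{c_{N-1}}{N-2}\sum_i(A-A_i)(B-B_i)\nonumber\\
&\ge\frac{c_{N-1}}{N-2}\Big(N-\frac{2N}{N-1}\Big)AB=c_NAB .
\end{align}
In the second line we dropped $\sum_iA_iB_i\ge0$. This proves Eq.~(\ref{intr}).

It remains to include the center of mass. For $K\le2N$ and $N\ge3$ the condition $A+B\le8(N-2)$ holds, and
\begin{equation}
K_+K_--AB\le KK_c\le2NK_c .
\end{equation}
Since $c_N>1/16$, Eq.~(\ref{barrier}) follows from Eq.~(\ref{D}).

\subsection{Energy gained from the deformation}

The estimate $\|W\|\le\delta K$ is too crude when $L\ll N$. A better one follows by comparing $W$ with $D$ pair by pair. Let $X_{ij}=\alpha_{ij}^\dagger\beta_{ij}+\beta_{ij}^\dagger\alpha_{ij}$. We claim that for every $\lambda>0$,
\begin{equation}
\pm X_{ij}\le\lambda k+2d_{ij}/\lambda .
\label{pair}
\end{equation}
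For $k=0$ both sides vanish. For $k=2$, $X_{ij}$ only couples the state $(1,1)$ to the symmetric combination of $(2,0)$ and $(0,2)$. The matrix element is 2, and the claim follows from $2\lambda(2\lambda+2/\lambda)\ge4$. For $k\ge4$ it follows from $\pm X_{ij}\le k$ and $d_{ij}\ge k/4$.

We sum Eq.~(\ref{pair}) using Eq.~(\ref{sumrule}), and bound the center-of-mass part of $X$ by $K_c\le(\lambda+1/\lambda)K_c$. The result is $\pm X\le\lambda K+4D/(N\lambda)$. Optimizing over $\lambda$, we find that for every normalized state in the shell $K=L$,
\begin{equation}
|\langle W\rangle|\le4\delta\sqrt{L\langle D\rangle/N}=g\sqrt{E_b\langle D\rangle}.
\label{Wbound}
\end{equation}
Here
\begin{equation}
E_b=L^2/64,\qquad g=16\eta .
\end{equation}
In terms of $\xi=\hat L/L$, the barrier inequality is $D\ge E_b(1-\xi^2)$.

\section{Timescales}

The gas starts at $t=0$ in the lowest Landau level with $K=\hat L=L$, and it evolves under $h$ for $t>0$. We write $\bar\xi(t)=\langle\hat L(t)\rangle/L$.

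We begin with a simple bound that holds for every $L$, including vortex arrays. With $Y=-i\sum_i(a_i^\dagger b_i-b_i^\dagger a_i)$, the equations of motion are
\begin{equation}
\frac{d\hat L}{dt}=2\delta\,Y,\qquad \frac{dY}{dt}=-2\delta\hat L+i[V,Y].
\label{eom}
\end{equation}
The operators $X/2$, $Y/2$ and $\hat L/2$ form a spin of length at most $L/2$. Hence $\langle\hat L\rangle^2+\langle Y\rangle^2\le L^2$, and $|d\bar\xi/dt|\le2\delta(1-\bar\xi^2)^{1/2}$. Integrating,
\begin{equation}
\bar\xi(t)\ge\cos(\varepsilon\omega_\perp t),\qquad \varepsilon\omega_\perp t\le\pi .
\label{speed}
\end{equation}
The right side is the result for the ideal gas, so interactions cannot speed up the initial loss. This rules out $\Gamma_{\rm fast}$ whenever $\varepsilon\hbar\omega_\perp\gg v_0$. We also note that
\begin{equation}
\|W\Psi(0)\|^2=\delta^2L ,
\label{strength}
\end{equation}
because the orbitals that $W$ populates are initially empty. The matrix element of order $N\delta$ that leads to $\Gamma_{\rm fast}$ is therefore absent for $L\lesssim N$.

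\subsection{Persistent rotation}

Let $2\le L\le2N$, and let $\kappa=\langle D\rangle_{t=0}/E_b$ measure the excess energy of the initial state. For the yrast states with $L\le N$ we have $\kappa=0$. Suppose that $g<1$, and choose any $s$ with $g<s<1$. We show that at all times
\begin{equation}
1-\bar\xi(t)\le g^2+2\kappa+8w+\Gamma t ,
\label{main}
\end{equation}
with
\begin{equation}
\Gamma=\frac{32\,\varepsilon\omega_\perp L}{(1-g^2/s^2)^2}\Big(\frac gs\Big)^{L\sqrt{1-s^2}-1}.
\label{Gamma}
\end{equation}
Here $w$ is the probability that the energy $h$ of the initial state exceeds $E_*=E_b(s^2-g^2)/4$. It satisfies
\begin{align}
w&\le(g^2+4\kappa)/s^2,\label{w1}\\
w&\le\frac{64g^2N}{L^2(s^2-g^2)^2}\quad{\rm if}\ \kappa=0 .\label{w2}
\end{align}

{\it Conservation of energy.} Initially $\langle W\rangle=0$, so that $\langle h\rangle=\kappa E_b$. By Eq.~(\ref{Wbound}), the ratio $y=\langle D\rangle/E_b$ obeys $y\le\kappa+g\sqrt y\le\kappa+(g^2+y)/2$. Together with Eq.~(\ref{barrier}) this gives
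\begin{equation}
\langle1-\xi^2\rangle\le\langle D\rangle/E_b\le g^2+2\kappa
\label{alltime}
\end{equation}
for all $t$ and for any $g$. When the right side is small, the magnitude of the angular momentum never relaxes, and only its sign can change.

Equation (\ref{Wbound}) also implies $h\ge-g^2E_b/4$. Markov's inequality then gives Eq.~(\ref{w1}). If $\kappa=0$, then $h$ has mean zero and, by Eq.~(\ref{strength}), variance $\delta^2L=g^2NL^2/1024$. Chebyshev's inequality gives Eq.~(\ref{w2}).

{\it Decay under the barrier.} Let $\Pi$ project on $h\le E_*$. We use an exponential weight, following Agmon \cite{Agmon}. With $\xi_0=\sqrt{1-s^2}$ and $\theta=\ln(s/g)$, define
\begin{align}
U&=E_b\max(\xi^2-\xi_0^2,0),\\
f&=\tfrac12\theta L\max(\xi_0-|\xi|,0).
\end{align}
Then $e^fU=U$, $\|U\|=s^2E_b$ and $D+U\ge s^2E_b$. Moreover, $f$ changes by at most $\theta$ between the sectors $K_-=j$ and $K_-=j+1$.

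The Hermitian part of $G=e^f(h+U)e^{-f}$ is $D+U+W'$. Here $W'$ is obtained from $W$ by multiplying the block that links $j$ and $j+1$ by $\cosh(f_{j+1}-f_j)\le\cosh\theta$. Thus $W'/\cosh\theta$ is a convex combination of copies of $W$ in which some blocks have changed sign. Each copy is related to $W$ by a unitary function of $\hat L$, which commutes with $D$. It follows that $W'$ obeys Eq.~(\ref{Wbound}) with $g$ replaced by $g\cosh\theta=(s^2+g^2)/(2s)<s$. For every normalized state, therefore,
\begin{equation}
{\rm Re}\,\langle G\rangle\ge E_b\min_{y\ge s^2}\Big(y-\frac{s^2+g^2}{2s}\sqrt y\Big)=2E_* .
\end{equation}
Consequently $\|e^{-\tau G}\|\le e^{-2E_*\tau}$ for $\tau\ge0$, while $\|\Pi e^{\tau h}\|\le e^{E_*\tau}$. The identity $Ge^f\Pi-e^f\Pi h=U\Pi$ now integrates to
\begin{equation}
e^f\Pi=\int_0^\infty e^{-\tau G}\,U\,\Pi\,e^{\tau h}\,d\tau .
\end{equation}
Hence
\begin{equation}
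\|e^f\Pi\|\le\frac{\|U\|}{E_*}=\frac4{1-g^2/s^2}.
\label{agmon}
\end{equation}

{\it Current through the barrier.} Let $\Theta$ project on $\xi<0$, and let $\Phi(t)=\Pi\Psi(t)$. Only one block of $W$ fails to commute with $\Theta$. It links two sectors $j$ and $j+1$ with $|\xi_j|+|\xi_{j+1}|=2/L$, for which $f_j+f_{j+1}\ge\theta(L\xi_0-1)$. Using Eq.~(\ref{agmon}),
\begin{align}
\frac d{dt}\|\Theta\Phi\|^2&\le2\delta L\,\|\Phi_j\|\,\|\Phi_{j+1}\|\nonumber\\
&\le\delta L\,e^{-\theta(L\xi_0-1)}\|e^f\Phi\|^2\le\Gamma/4 .
\end{align}
We have $\|\Psi-\Phi\|^2=w$ at all times, and $\Theta\Psi(0)=0$. It follows that $\|\Theta\Phi(t)\|^2\le w+\Gamma t/4$, and so $\|\Theta\Psi(t)\|^2\le4w+\Gamma t/2$. Since $1-\xi\le1-\xi^2+2\Theta$, Eq.~(\ref{alltime}) yields Eq.~(\ref{main}).

{\it Consequences.} Consider the yrast state at fixed $0<l\le1$ and $\eta<1/16$, and let $N\to\infty$. Then $w=O(1/N)$, and
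\begin{equation}
\langle\hat L(t)\rangle/L\ge1-(16\eta)^2-o(1)
\label{limit}
\end{equation}
for $\varepsilon\omega_\perp t\le e^{cL}$, with any $c<\sqrt{1-s^2}\ln(s/g)$.

For small $\eta$ the choice $s^2=1/\ln(1/g)$ allows $c=\ln(1/\eta)-O(\ln\ln(1/\eta))$. For comparison, the tunnel splitting in the two-orbital model scales as $(e\eta)^N$ at small $\eta$, and the vortex is classically trapped in that model for $\eta<1/4$ \cite{WP}. Our bound on the lifetime has the same leading exponent. It holds with all orbitals present and for all $l\le1$.

Equation (\ref{limit}) also holds for the broken-symmetry mean-field state, which Ref.~\cite{Kav} argues is the one prepared by the rotating trap. In this state all atoms occupy the orbital $(1-\sqrt l)^{1/2}+l^{1/4}z$, displaced so that $\langle a\rangle=0$ \cite{GGT}. Then $\langle K\rangle=lN$ and $\langle P_{ij}\rangle=1-l/2$, so that $\langle D\rangle=lN/4$. Because the atoms are independent, the variance of $K$ is $O(N)$ and that of $h$ is $O(N^3)$, whereas $E_*$ is of order $N^2$. The shells evolve separately, and those with $|K-lN|>N^{2/3}$ contribute $o(N)$ to $\langle\hat L\rangle$. Over the remaining shells $\kappa$ and $w$ average to $O(1/N)$. Applying Eq.~(\ref{main}) to each of them gives Eq.~(\ref{limit}).

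Finally, let $N<L\le2N$. The trial state $Z^{L-N}F_N$ shows that the yrast state has $\kappa\le16(L-N)/N$. By Eqs.~(\ref{main}) and (\ref{w1}), the fractional loss at fixed $s$ is then $O(\eta^2+l-1)+\Gamma t$. The rotation thus persists on both sides of the centered vortex.

\subsection{Coherent reversal}

We now turn to large $\eta$, with $\Psi(0)=\Psi_L$ and $2\le L\le N$. Define $\nu>0$ and $\sigma$ by
\begin{equation}
\nu\,(\nu+N/2)=4\delta^2,\qquad \sigma=\frac\nu{2\nu+N/2},
\end{equation}
and let
\begin{equation}
{\cal C}(t)=(1-\sigma)\cos\nu t+\sigma\cos(\nu+N/2)t .
\end{equation}
We show that for $\eta\ge1$,
\begin{equation}
|\bar\xi(t)-{\cal C}(t)|\le\frac{16}L+\frac{10+30\,\nu t}{\sqrt\eta}.
\label{beat}
\end{equation}

At $t=\pi/\nu$ we have ${\cal C}=\sigma-1+\sigma\cos[\pi(1-\sigma)/\sigma]\le-1/5$. Indeed, this is clear for $\sigma\le2/5$, and for $2/5\le\sigma\le1/2$ the cosine is not positive. The rotation therefore changes sign once $\eta$ and $L$ exceed fixed constants, whatever the value of $L/N$. For $\delta\gg N$ the function ${\cal C}$ describes the oscillation of the ideal gas. For $\delta\ll N$ it describes a complete reversal at the much lower frequency $\nu\approx2\hbar\varepsilon^2\omega_\perp^2/(Nv_0)$. This frequency has the scale of $\Gamma_{\rm slow}$, but it belongs to a coherent oscillation.

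The proof uses
\begin{equation}
\nu\le2\delta\le\nu+N/2
\label{nu}
\end{equation}
and treats two ranges of $l$ separately.

{\it The range $l\ge1/\eta$.} On the relative states with $k$ quanta, the commutator of $P_{ij}$ with $Y$ has norm at most $k$. By Eq.~(\ref{sumrule}), $|\langle[V,Y]\rangle|\le NL/2$. Equation (\ref{eom}) then describes a driven oscillator, and
\begin{equation}
|\bar\xi(t)-\cos2\delta t|\le Nt/2 .
\label{driven}
\end{equation}
By Eq.~(\ref{nu}), ${\cal C}(t)$ also differs from $\cos2\delta t$ by at most $Nt/2$. Since
\begin{equation}
\frac N\nu=\frac{\nu+N/2}{\eta^2L}\le\frac1{\eta\sqrt l}+\frac1{2\eta^2l}\le\frac3{2\sqrt\eta},
\end{equation}
Eq.~(\ref{beat}) follows.

{\it The range $l\le1/\eta$.} Here the angular momentum is carried by quadrupole excitations, which reverse their sense through the breathing mode. Let $a_\gamma$ and $b_\gamma$ denote the $N-1$ Jacobi modes, and define
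\begin{equation}
Q_+=\sum_\gamma a_\gamma^2,\quad Q_0=\sqrt2\sum_\gamma a_\gamma b_\gamma,\quad Q_-=\sum_\gamma b_\gamma^2 .
\end{equation}
Since $Q_0$ commutes with $V$, the commutators with $h$ are
\begin{equation}
[Q_\mu,h]=\sum_{\mu'}{\cal M}_{\mu\mu'}Q_{\mu'}+R_\mu ,
\end{equation}
where $R_0=0$, $R_\pm=[Q_\pm,D]$ and
\begin{equation}
{\cal M}=\begin{pmatrix}0&\sqrt2\,\delta&0\\ \sqrt2\,\delta&N/2&\sqrt2\,\delta\\ 0&\sqrt2\,\delta&0\end{pmatrix}.
\end{equation}

To bound the remainder we write $R_+=\sum_{i<j}[\alpha_{ij}^2,d_{ij}]$. Each term takes $(p,q)$ to $(p-2,q)$ with amplitude
\begin{equation}
(1+\delta_{p,q}-\delta_{p-2,q})\sqrt{p(p-1)} .
\end{equation}
This vanishes for $k\le2$. For $k\ge4$ its square is at most $6(k-2)\,d(p,q)$, where $d(p,q)$ is the eigenvalue of $d_{ij}$. To see this, use $k(k-1)\le3(k-2)^2$ if $p\ne q$, and $4p(p-1)=2(k-2)\,d(p,p)$ if $p=q$. For a unit vector $\Phi$ in the shell $K=L-2$, the Schwarz inequality gives
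\begin{align}
|\langle\Phi|R_+|\Psi\rangle|&\le\sqrt6\sum_{i<j}\|k_{ij}^{1/2}\Phi\|\,\|d_{ij}^{1/2}\Psi\|\nonumber\\
&\le\sqrt{3NL\langle D\rangle}.
\end{align}
The same bound holds for $R_-$, and $\langle D\rangle\le4\eta^2L^2$ by Eq.~(\ref{alltime}).

Now let $u_\mu(t)=e^{iht}Q_\mu\Psi(t)/\sqrt{NL}$. These vectors obey $i\dot u={\cal M}u$, up to a term of norm at most $\sqrt{24}\,\eta L$. Initially $u_0=u_-=0$. With $c(t)=e^{-i{\cal M}t}(1,0,0)^T$ we obtain
\begin{equation}
\Big(\sum_\mu\|u_\mu(t)-c_\mu(t)u_+(0)\|^2\Big)^{1/2}\le\sqrt{24}\,\eta Lt .
\label{duhamel}
\end{equation}
The eigenvalues of ${\cal M}$ are $0$, $-\nu$ and $\nu+N/2$, and
\begin{equation}
2c_\pm=(1-\sigma)e^{i\nu t}+\sigma e^{-i(\nu+N/2)t}\pm1 .
\end{equation}
Hence $|c_\pm|^2+|c_0|^2/2=(1\pm{\cal C})/2$. In the Appendix we show that
\begin{equation}
1-4\sqrt l-8/L\le\|u_+(0)\|^2\le1 .
\label{initial}
\end{equation}

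It remains to relate $u_\mu$ to the angular momentum. Let ${\cal T}$ map a family of vectors $\chi_\gamma$ to the pair $(\sum_\gamma a_\gamma\chi_\gamma,\sum_\gamma b_\gamma\chi_\gamma)$. For vectors $\phi$ and $\phi'$ with at most $L$ quanta, normal ordering gives
\begin{equation}
\sum_\gamma\|a_\gamma^\dagger\phi+b_\gamma^\dagger\phi'\|^2\le(N+L)(\|\phi\|^2+\|\phi'\|^2),
\end{equation}
where the cross term $2\,{\rm Re}\langle b_\gamma\phi|a_\gamma\phi'\rangle$ was bounded by $\|b_\gamma\phi\|^2+\|a_\gamma\phi'\|^2$. The left side is $\|{\cal T}^\dagger(\phi,\phi')\|^2$, and so $\|{\cal T}\|^2\le N+L$. Taking $\chi_\gamma=a_\gamma\Psi$ or $\chi_\gamma=b_\gamma\Psi$, we find
\begin{equation}
\|u_\pm\|^2+\tfrac12\|u_0\|^2\le(1+l)\langle K_\pm\rangle/L .
\end{equation}
Combining this with Eqs.~(\ref{duhamel}) and (\ref{initial}), we get
\begin{equation}
\frac{\langle K_\pm\rangle}L\ge\frac{1\pm{\cal C}}2-5\sqrt l-\frac8L-2\sqrt{24}\,\eta Lt .
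\end{equation}
Since $K_++K_-=L$, these two lower bounds imply
\begin{equation}
|\bar\xi-{\cal C}|\le10\sqrt l+16/L+20\,\eta Lt .
\end{equation}
By Eq.~(\ref{nu}), $\eta L/\nu=(\nu+N/2)/(\eta N)\le\sqrt l+1/(2\eta)$. For $l\le1/\eta$ this completes the proof of Eq.~(\ref{beat}).

\subsection{Connection with experiment}

As an example, take $N=10^4$, $L=N/2$, $Nv_0=0.1\,\hbar\omega_\perp$ and $\varepsilon=10^{-3}$. Equation (\ref{golden}) gives $\Gamma_{\rm fast}\sim0.1\,\omega_\perp$, i.e., relaxation within a few trap periods. On the other hand, $\eta\approx0.014$. With $s=0.8$, Eqs.~(\ref{main}), (\ref{Gamma}) and (\ref{w2}) limit the fractional loss to $0.09+\Gamma t$, with $\Gamma<10^{-1600}\,\omega_\perp$. The observed lifetime would then be set by effects outside the model, such as a thermal cloud, atom loss, or terms of higher order in the couplings.

The constants in Eq.~(\ref{beat}) are large, but near $L=N$ the simpler Eq.~(\ref{driven}) is enough. It guarantees that $\langle\hat L\rangle<0$ at $t=\pi/(\varepsilon\omega_\perp)$ whenever $\eta\sqrt l>\pi/2$. The dependence of the threshold on $\sqrt{NL}$ could be tested by varying $L$ in a fixed trap.

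\section{Conclusions}

We have examined a weakly-interacting condensate in a deformed trap at rest, keeping all the states of the degenerate oscillator shell. We obtained three results.

(i) For every $N\ge3$ and $2\le L\le N$, the interaction separates the two senses of rotation by a barrier of at least $v_0L^2/64$.

(ii) When $\varepsilon\hbar\omega_\perp<v_0\sqrt{NL}/16$, the angular momentum of a large condensate persists for an exponentially long time. This holds for off-center as well as centered vortices, and for the exact as well as the mean-field state.

(iii) When $\varepsilon\hbar\omega_\perp\gg v_0\sqrt{NL}$ and $L$ is large, the rotation reverses coherently. The critical deformation is thus determined up to a numerical factor, uniformly in $L/N\le1$.

We have not determined this factor, and we have not bounded corrections beyond first order in $\varepsilon$ and $Nv_0/\hbar\omega_\perp$. For vortex arrays, with $L/N$ well above unity, Eq.~(\ref{speed}) applies but Eq.~(\ref{barrier}) no longer protects the state. Whether their rotation also persists is an open question.

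\appendix*
\section{Quadrupole strength of the yrast state}

We derive Eq.~(\ref{initial}). The norms that enter were obtained in another form in Ref.~\cite{DE}. We start from
\begin{equation}
e_L(z)=\sum_{n=0}^L\binom{N-L+n}n Z^nF_{L-n}.
\label{expand}
\end{equation}
The terms are orthogonal, $\|Z^n\|^2=n!/N^n$, and $\|e_L\|^2=\binom NL$. Writing $y_L=N^L(N-L)!^2\,\|F_L\|^2/N!$, we get
\begin{equation}
\sum_n\frac{y_{L-n}}{n!}=\frac{N^L(N-L)!}{L!}.
\end{equation}
This convolution is inverted by the coefficients $(-1)^n/n!$. The result is $y_L=J_L/L!$, with
\begin{equation}
J_L=\int_0^\infty(N/x-1)^L\,x^Ne^{-x}\,dx .
\end{equation}
Here $J_0=N!$ and $J_1=0$. Integration by parts gives, for $2\le L\le N$,
\begin{equation}
(N-L+1)J_L=(L-1)(2J_{L-1}+J_{L-2}).
\label{rec}
\end{equation}
In particular $J_L>0$ in this range.

The operator $Q_+=\sum_i\partial_i^2-(\sum_i\partial_i)^2/N$ commutes with $Z$. It maps $e_L$ to $-(N-L+1)(N-L+2)\,e_{L-2}/N$. By Eq.~(\ref{expand}) the same relation holds between $F_L$ and $F_{L-2}$. Hence $\|Q_+\Psi_L\|^2=y_{L-2}/y_L$. With $\rho_L=J_L/J_{L-1}$ and $\rho_2=\infty$, Eq.~(\ref{rec}) turns this into
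\begin{equation}
\|u_+(0)\|^2=\frac{N-L+1}N-\frac{2(L-1)}{N\rho_L}\le1 .
\label{exact}
\end{equation}

Equation (\ref{rec}) also gives $\rho_L=t_L(2+1/\rho_{L-1})$, where $t_L=(L-1)/(N-L+1)$ increases with $L$. Iterating once, we find for $L\ge4$
\begin{equation}
\rho_L\ge\frac{2(L-1)}N+\frac1{2+1/\rho_{L-2}} .
\end{equation}
We claim that $\rho_L\ge m(L)$, where
\begin{equation}
m(x)=\min\Big(\frac{x^2}{4N},\sqrt{\frac x{2N}}\Big).
\end{equation}
This is true for $\rho_2$ and for $\rho_3=4/(N-2)$. Suppose that it is true for $L-2$. Since $1/(2+1/m)\ge m-2m^2$ and $2m(L-2)^2\le(L-2)/N$, we get $\rho_L\ge m(L-2)+L/N$. This is at least $m(L)$, because the slope of $m$ does not exceed $x/(2N)$.

The last term of Eq.~(\ref{exact}) is therefore at most $\max(8/L,\sqrt{8l})$. Since $l+\sqrt{8l}\le4\sqrt l$, Eq.~(\ref{initial}) follows.

\end{document}
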